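\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{theorem}{section}
\numberwithin{definition}{section}
\newtheorem{problem}{Open Problem}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\br}{\bs{r}}
\newcommand{\bt}{\bs{t}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bh}{\bs{h}}
\newcommand{\bk}{\bs{k}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{\,#1\,}{\,#2\,}_{\!q}}

\begin{document}

\title{The Capacity of Finite Field Matrix Channels\\ up to an Additive Constant}
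\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gamma channels are channels on $n\times m$ matrices over $\bF_q$ that model random linear network coding with a random number of errors. Blackburn and Claridge proved that their capacity is achieved by an input that is uniform given its rank.

We give a formula for the capacity of every Gamma channel with an error of $O((\log q)/q)$ bits, uniformly in the matrix size and the error distribution. We then determine how much is lost by using inputs of a single rank. The loss is bounded by an absolute constant when $m\geq 2n$, and also when the error rank has a log-concave distribution. In the worst case it is $\log N-\log\log N+O(1)$ bits for every $q$, $n$ and $m$, where $N=\max\{4,\min\{m,2n-m\}\}$. For a fixed number of errors we obtain a closed formula. When $q$ is fixed and the other parameters grow linearly only the leading term of this capacity was known; we find the linear term and, for generic growth rates, the constant term.
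\end{abstract}

\section{Introduction}\label{sec:intro}

In random linear network coding~\cite{Ho}, a source sends $n$ packets, each a vector in $\bF_q^m$, and the nodes of the network pass on random linear combinations of what reaches them. Silva, Kschischang and K\"otter~\cite{SKK} modelled such a network, subject to random errors, by a channel on the set $\bF_q^{n\times m}$ of $n\times m$ matrices. We work with the general form of their model that was studied by Blackburn and Claridge~\cite{BC19}. Throughout, $\ell=\min\{n,m\}$ and $x_+=\max\{x,0\}$. Random objects are written in bold, and logarithms are to the base $2$.

\begin{definition}
A random matrix in $\bF_q^{n\times m}$ is \emph{uniform given rank} (UGR) if any two matrices of equal rank are equally likely.
\end{definition}

\begin{definition}
Let $\cR$ be a distribution on $\{0,1,\ldots,\ell\}$. The \emph{Gamma channel} $\Gamma(\cR)$ sends an input $\bs X\in\bF_q^{n\times m}$ to
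\[
\bs Y=\bs A(\bs X+\bs B).
\]
Here $\bs A$ is uniform in $\GL(n,q)$, the matrix $\bs B$ is UGR, the \emph{error rank} $\bt=\rank(\bs B)$ has distribution $\cR$, and $\bs X$, $\bs A$ and $\bs B$ are independent. When $\bt$ is a constant $t$, this is the \emph{Additive Multiplicative Matrix Channel} (AMMC) of~\cite{SKK}.
\end{definition}

We write $C$ for the capacity. The main theorem of~\cite{BC19} says that some UGR input achieves $C$; it extends a theorem of N\'obrega, Silva and Uch\^oa-Filho~\cite{NSU} on channels with erasures but no errors. This makes $C$ computable, as the maximum of a function of the input rank distribution whose coefficients involve six-fold alternating sums. It does not tell us how large $C$ is, or which ranks should be used. Blackburn and Claridge ask for good asymptotic bounds on $C$, and they expect that bounds valid for all $\cR$ will be hard to find.

More is known about the AMMC. Silva \emph{et al.}~\cite{SKK} gave upper and lower bounds when $m\geq 2n$, and found the leading term of $C$ in two regimes: when $q\to\infty$, and when $q$ is fixed and $n$, $m$ and $t$ grow linearly. The strongest earlier result that we know of is in a second paper of Blackburn and Claridge~\cite{BC25}, which removes the condition $m\geq 2n$ and improves the error term for fixed $q$. In both regimes, $C/\log q$ is asymptotic to $(m-n)(n-t)$ if $m+t\geq 2n$, and is roughly $(m-t)^2/4$ otherwise. Their proof restricts the input to one rank. This costs at most $\log(\ell+1)$ bits, as had been observed for channels without errors in~\cite{NSU,Yang}.

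Our first result holds for all channel parameters at once. Let $\sigma_z(r,t)$ be the expected dimension of the sum of two independent uniform subspaces of $\bF_q^z$ of dimensions $r$ and $t$. (It is given by the single sum~\eqref{eq:sigma} below.) Define
\begin{equation}\label{eq:G}
G(r,t)=\bigl(\sigma_n(r,t)-t\bigr)\bigl(m-\sigma_m(r,t)\bigr).
\end{equation}
Theorem~\ref{thm:capacity} shows that
\begin{multline}\label{eq:main}
C=\max_{\br}\Bigl\{\E\, G(\br,\bt)\log q+H(\min\{\br+\bt,\ell\})\\
-H(\min\{\br+\bt,m\}\mid\br)\Bigr\}+O\Bigl(\frac{\log q}{q}\Bigr),
\end{multline}
where $\br$ ranges over random variables on $\{0,\ldots,\ell\}$ independent of $\bt$. Here and everywhere else, except in Theorem~\ref{thm:linear}, \emph{the constants implied by the $O$-notation are absolute}.

It is natural to hope that the words `uniform given rank' in the theorem of~\cite{BC19} can be replaced by `uniform of one fixed rank' at a bounded cost. Then~\eqref{eq:main} would become a maximum of $\ell+1$ explicit numbers. We determine exactly for which matrix sizes this is true. Let $\Delta$ be the difference between $C$ and the largest rate achievable with inputs of a single rank, and put
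\[
N=\max\bigl\{4,\min\{m,2n-m\}\bigr\}.
\]
Theorem~\ref{thm:loss} states that, for all $q$, $n$ and $m$,
\[
\sup_{\cR}\Delta=\log N-\log\log N+O(1).
\]
So the hope is justified for every $\cR$ when $m\geq 2n$, and it fails as soon as $N$ is unbounded. The distributions responsible for the failure are unusual. Theorem~\ref{thm:logconcave} shows that $\Delta=O(1)$ for all matrix sizes when $\cR$ is log-concave or has bounded variance. This covers the AMMC and the two models singled out in the question of~\cite{BC19}, namely binomially distributed errors and errors that need not be linearly independent.

For the AMMC we solve the maximisation in~\eqref{eq:main} in closed form (Theorem~\ref{thm:AMMC}). When $q$ is fixed and $n$, $m$ and $t$ grow linearly at generic rates, we go further and find $C$ to within $o(1)$ (Theorem~\ref{thm:linear}). If $m+t>2n$ there is a negative linear term. For example, when $q=2$, $m=2n$ and $t=n/2$,
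\[
C=\tfrac12n^2-\eta n-\eta'+o(1),\qquad\text{where }\eta\approx0.850\text{ and }\eta'\approx0.768.
\]

Section~\ref{sec:prelims} collects facts about subspaces and entropy, and Section~\ref{sec:matrices} applies them to the sum of two random matrices. We prove~\eqref{eq:main} in Section~\ref{sec:capacity}. Section~\ref{sec:constant} deals with inputs of a single rank and Section~\ref{sec:AMMC} with the AMMC. We close with some open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries on subspaces and entropy}\label{sec:prelims}

Put $\gamma_k=\prod_{i=1}^k(1-q^{-i})$, so that $\log\gamma_k=O(1/q)$ for $0\leq k\leq\infty$. The number of $d$-dimensional subspaces of $\bF_q^z$ is $\qbinom{z}{d}=q^{d(z-d)}\gamma_z/(\gamma_d\gamma_{z-d})$. Fix an $r$-dimensional subspace $U$ of $\bF_q^z$. By~\cite[Corollary~2.4]{BC19}, the proportion of $t$-dimensional subspaces that meet $U$ in dimension $i$ is
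\begin{equation}\label{eq:pi}
\begin{split}
\pi_z(r,t,i)&=q^{(r-i)(t-i)}\qbinom{r}{i}\qbinom{z-r}{t-i}\Big/\qbinom{z}{t}\\
&=q^{-i(z-r-t+i)}\,
\frac{\gamma_r\gamma_{z-r}\gamma_t\gamma_{z-t}}{\gamma_i\gamma_{r-i}\gamma_{t-i}\gamma_{z-r-t+i}\gamma_z}
\end{split}
\end{equation}
for $(r+t-z)_+\leq i\leq\min\{r,t\}$, and is zero for other $i$. Thus
\begin{equation}\label{eq:sigma}
\sigma_z(r,t)=r+t-\sum_i i\,\pi_z(r,t,i).
\end{equation}

\begin{lemma}\label{lem:defect}
Let $U$ be as above and let $\bs W$ be a uniform $t$-dimensional subspace of $\bF_q^z$. Put $x=z-r-t$ and $\bs e=\min\{r+t,z\}-\dim(U+\bs W)\geq0$. Then
\[
\E\,\bs e\leq 2q^{-|x|-1}\leq 2^{-|x|}\qquad\text{and}\qquad \E\,\bs e^2\leq 3q^{-|x|-1}.
\]
\end{lemma}
\begin{proof}
If $x\geq0$ then $\bs e=\dim(U\cap\bs W)$. Counting the non-zero vectors in this intersection gives
\[
\E(q^{\bs e}-1)=\frac{(q^r-1)(q^t-1)}{q^z-1}\leq q^{-|x|}.
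\]
If $x<0$ then $\bs e$ is the dimension of the intersection of the annihilators of $U$ and $\bs W$, and the same bound follows. It remains to note that $e\leq 2(q^e-1)/q$ and $e^2\leq 3(q^e-1)/q$ for all integers $e\geq0$.
\end{proof}

\begin{lemma}\label{lem:increment}
For $0\leq r<z$, put $u_z(r,t)=\sigma_z(r+1,t)-\sigma_z(r,t)$. Then $u_z(r,t)$ lies in $[0,1]$ and is non-increasing in $r$, and
$1-u_z(r,t)\leq 2^{-(z-r-t)_+}$.
\end{lemma}
\begin{proof}
Fix a $t$-dimensional subspace $W$, and let $\bs x_1,\ldots,\bs x_z$ be a uniform ordered basis of $\bF_q^z$. Then $u_z(r,t)$ is the probability that $\bs x_{r+1}\notin\langle\bs x_1,\ldots,\bs x_r\rangle+W$. By symmetry we may replace $\bs x_{r+1}$ by $\bs x_z$ here, so this probability does not increase with $r$. If $r+t\leq z$, the complementary event has probability at most $(q^{r+t}-q^r)/(q^z-q^r)\leq q^{r+t-z}$.
\end{proof}

\begin{lemma}\label{lem:entropy}
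Let $\bs z$ be a random variable taking finitely many integer values.
\begin{itemize}
\item[(a)] If $\bs z\geq0$ and $\E\,\bs z=O(1/q)$, then $H(\bs z)=O((\log q)/q)$.
\item[(b)] If $\mathcal E$ is an event of probability $p>0$, then
\[
pH(\bs z\mid\mathcal E)\leq p\log\bigl(1+\E(|\bs z|1_{\mathcal E})\bigr)+4.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The geometric distribution has the largest entropy among distributions on the non-negative integers with mean $\mu$ (see~\cite{CT}). This entropy is $(1+\mu)\log(1+\mu)-\mu\log\mu$, which increases with $\mu$, and (a) follows. It is at most $\log(1+\mu)+2$. Allowing one bit for the sign, we get $H(\bs z\mid\mathcal E)\leq\log(1+y/p)+3$ with $y=\E(|\bs z|1_{\mathcal E})$. Since $1+y/p\leq(1+y)/p$ and $p\log(1/p)\leq1$, part (b) follows.
\end{proof}

\section{Sums of matrices over finite fields}\label{sec:matrices}

For $0\leq r,t\leq\ell$, define
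\[
g(r,t)=\min\{r,n-t\}\,(m-r-t)_+.
\]
It is shown in~\cite{BC25} that, as $q\to\infty$, this is the limiting capacity (in $q$-ary units) of the AMMC with inputs of rank $r$. When $q$ is fixed we need the function $G$ of~\eqref{eq:G} in its place. We begin by comparing the two.

\begin{lemma}\label{lem:Gg}
Let $0\leq r,t\leq\ell$ and $x=m-r-t$. Then
\begin{gather}
-2x_+\,q^{-|n-r-t|-1}\leq G(r,t)-g(r,t)\leq 2\min\{r,n-t\}\,q^{-|x|-1},\label{eq:Gg}\\
|G(r,t)-g(r,t)|\leq m-t+1,\label{eq:Ggcrude}\\
\min\{r,n-t\}\leq N+x_+.\label{eq:N}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:defect}, the two non-negative factors in~\eqref{eq:G} are $\min\{r,n-t\}-\epsilon$ and $x_++\epsilon'$, where $0\leq\epsilon\leq2q^{-|n-r-t|-1}$ and $0\leq\epsilon'\leq2q^{-|x|-1}$. This gives~\eqref{eq:Gg}. Since $x_+\leq m-t$ and $r\leq m-t+|x|$, we deduce~\eqref{eq:Ggcrude}. Inequality~\eqref{eq:N} is clear if $N\geq m$. Otherwise $N\geq 2n-m$, and $n-t=n-m+r+x\leq 2n-m+x$.
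\end{proof}

\begin{lemma}\label{lem:sum}
Let $\bs X$ and $\bs B$ be independent uniform $n\times m$ matrices of ranks $r$ and $t$. Put
\[
\bv=\rank(\bs X+\bs B),\quad \bh=\dim\bigl(\row(\bs X)\cap\row(\bs X+\bs B)\bigr),\quad \bk=m-r-\bv+\bh.
\]
Then $\min\{r+t,\ell\}-\bv$ and $\bk-(m-r-t)_+$ are non-negative and have mean $O(1/q)$. Moreover, $\E(\bh\bk)=G(r,t)+O(1/q)$.
\end{lemma}
\begin{proof}
The claim about $\bv$ is unaffected by transposition, so in proving it we may assume that $n\leq m$. Put $w=\min\{r+t,n\}$; clearly $\bv\leq w$. Let $y\in\bF_q^n$ be non-zero. The vector $y\bs X$ is zero with probability at most $q^{-r}$, and otherwise it is uniform among the non-zero vectors of $\bF_q^m$. The corresponding statement holds for $y\bs B$. So $y(\bs X+\bs B)=0$ with probability at most $q^{-r-t}+1/(q^m-1)$. Summing over $y$ gives
\[
\E\,q^{n-\bv}\leq 2+q^{n-r-t}\leq 3q^{n-w}.
\]
Hence $\E(q^{w-\bv}-1)\leq2$, and so $\E(w-\bv)\leq4/q$.

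Now let $n$ and $m$ be arbitrary. Let $\bs a$ be the dimension of the intersection of the column spaces of $\bs X$ and $\bs B$, and define $\bs b$ similarly for the row spaces. The column space and row space of $\bs B$ are uniform and independent. So $\bs a$ and $\bs b$ are independent, with distributions $\pi_n(r,t,\cdot)$ and $\pi_m(r,t,\cdot)$. As in~\cite{SKK}, take full rank factorisations $\bs X=PQ$ and $\bs B=P'Q'$, so that
\[
\bs X+\bs B=\begin{pmatrix}P&P'\end{pmatrix}\begin{pmatrix}Q\\Q'\end{pmatrix}.
\]
The two factors have ranks $r+t-\bs a$ and $r+t-\bs b$. By Sylvester's rank inequality, $\bv=r+t-\bs a-\bs b+\bs c$ with $0\leq\bs c\leq\bs b$. The space $\row(\bs X)+\row(\bs X+\bs B)$ equals $\row(\bs X)+\row(\bs B)$, and so has dimension $r+t-\bs b$. Therefore
\begin{equation}\label{eq:hk}
\bh=r-\bs a+\bs c\qquad\text{and}\qquad\bk=m-r-t+\bs b.
\end{equation}
Put $x=m-r-t$. Then $\bk-x_+$ is the variable $\bs e$ of Lemma~\ref{lem:defect} for $z=m$, which proves the claim about $\bk$. By independence, $\E((r-\bs a)\bk)=G(r,t)$. Finally $0\leq\bs c\bk\leq\bs b\bk=\bs e(\bs e+|x|)$, and so
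\begin{equation}\label{eq:Ehk}
0\leq\E(\bh\bk)-G(r,t)\leq(3+2|x|)q^{-|x|-1}=O(1/q).\qedhere
\end{equation}
\end{proof}

\section{The capacity of the Gamma channel}\label{sec:capacity}

We use three facts from~\cite{BC19}. First, replacing an input by the UGR input with the same rank distribution does not decrease the mutual information (proof of Theorem~5.5 there). Second, a UGR input gives a UGR output (Lemma~5.4). Third, for a fixed input $X$, the probability that $\row(\bs Y)=V$ depends only on $\rank(X)$, $\dim V$ and $\dim(V\cap\row(X))$ (Lemma~3.2).

By the first fact we need only consider UGR inputs. From now on $\bs X$ is such an input and $\br=\rank(\bs X)$. We define $\bv$, $\bh$ and $\bk$ as in Lemma~\ref{lem:sum}, with $\br$ in place of $r$; note that $\row(\bs Y)=\row(\bs X+\bs B)$. Let $C_r$ be the mutual information when $\br=r$ is constant. By the first fact again, $C_r$ is the capacity when inputs must have rank $r$.

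\begin{lemma}\label{lem:exact}
We have
\begin{equation}\label{eq:exact}
I(\bs X;\bs Y)=-\E\log\pi_m(\br,\bv,\bh)+H(\bv)-H(\bv,\bh\mid\br).
\end{equation}
\end{lemma}
\begin{proof}
Let $M_v$ be the number of matrices of rank $v$. As $\bs Y$ is UGR, $H(\bs Y)=H(\bv)+\E\log M_v|_{v=\bv}$. Now condition on an input $X$ of rank $r$. The output is uniform given its row space, because $\bs A$ is uniform. By the third fact, the distribution of $(\bv,\bh)$ depends only on $r$, and given $(\bv,\bh)=(v,h)$ the output is uniform on a set of $M_v\,\pi_m(r,v,h)$ matrices. So
\[
H(\bs Y\mid\bs X)=H(\bv,\bh\mid\br)+\E\log\bigl(M_{\bv}\,\pi_m(\br,\bv,\bh)\bigr),
\]
and the lemma follows on subtracting.
\end{proof}

Applying~\eqref{eq:exact} to each constant rank in turn, we recover a decomposition that is familiar from channels without errors~\cite{NSU,Yang}:
\begin{equation}\label{eq:decomp}
I(\bs X;\bs Y)=\E\,C_{\br}+I(\br;\bv).
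\end{equation}
For any real function $f$ on a finite set, the maximum of $\E f(\bs z)+H(\bs z)$ over random elements $\bs z$ of the set is $\log\sum_z2^{f(z)}$. So
\begin{equation}\label{eq:sandwich}
\max_rC_r\leq C\leq\log\sum_r2^{C_r}.
\end{equation}

\begin{definition}
For $0\leq r\leq\ell$, put $\bw_r=\min\{r+\bt,\ell\}$, put $\overline G(r)=\E\,G(r,\bt)$, and define
\[
\Phi(r)=\overline G(r)\log q+H(\bw_r)-H(\min\{r+\bt,m\}).
\]
We write $\bw$ for $\min\{\br+\bt,\ell\}$.
\end{definition}

Since $\bw_r$ is a function of $\min\{r+\bt,m\}$, we have
\begin{equation}\label{eq:PhiG}
-H(\bt)\leq\Phi(r)-\overline G(r)\log q\leq0.
\end{equation}

\begin{theorem}\label{thm:capacity}
For every Gamma channel and every UGR input,
\[
I(\bs X;\bs Y)=\E\,\Phi(\br)+I(\br;\bw)+O\bigl((\log q)/q\bigr).
\]
In particular $C_r=\Phi(r)+O((\log q)/q)$, and~\eqref{eq:main} holds. The UGR input whose rank attains the maximum in~\eqref{eq:main} is within $O((\log q)/q)$ of capacity.
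\end{theorem}
\begin{proof}
By~\eqref{eq:pi}, $-\log\pi_m(\br,\bv,\bh)=\bh\bk\log q+O(1/q)$. We apply Lemma~\ref{lem:sum} conditionally on $\br$ and $\bt$, and find that the first term of~\eqref{eq:exact} is $\E\,\overline G(\br)\log q+O((\log q)/q)$.

Put $\bk'=(m-\br-\bt)_+$. Given $\br$, the pairs $(\bv,\bh)$ and $(\bv,\bk)$ determine each other. Once the differences $\bw-\bv$ and $\bk-\bk'$ are known, so do the pairs $(\bv,\bk)$ and $(\bw,\bk')$. Hence
\begin{align*}
|H(\bv)-H(\bw)|&\leq H(\bw-\bv),\\
|H(\bv,\bh\mid\br)-H(\bw,\bk'\mid\br)|&\leq H(\bw-\bv)+H(\bk-\bk').
\end{align*}
Both right hand sides are $O((\log q)/q)$, by Lemmas~\ref{lem:sum} and~\ref{lem:entropy}(a). Since $\bw=\min\{m-\bk',n\}$, we have $H(\bw,\bk'\mid\br)=H(\min\{\br+\bt,m\}\mid\br)$. So, up to $O((\log q)/q)$, the mutual information is the expression in braces in~\eqref{eq:main}. That expression equals $\E\,\Phi(\br)+I(\br;\bw)$.
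\end{proof}

\begin{corollary}
Fix $n$, $m$ and $\cR$, and let $g^*=\max_r\E\,g(r,\bt)$. As $q\to\infty$,
\[
C=g^*\log q+\max_{\br}\bigl\{H(\bw)-H(\min\{\br+\bt,m\}\mid\br)\bigr\}+o(1),
\]
where $\br$ is supported on the ranks $r$ with $\E\,g(r,\bt)=g^*$.
\end{corollary}
\begin{proof}
By~\eqref{eq:Gg}, replacing $G$ by $g$ in~\eqref{eq:main} changes the maximum by $o(1)$. The entropy terms form a bounded continuous function of the distribution of $\br$, which does not depend on $q$. So a maximiser gives probability $o(1)$ to the ranks with $\E\,g(r,\bt)<g^*$, and the result follows by continuity.
\end{proof}

\section{Inputs of a single rank}\label{sec:constant}

This section estimates $\Delta=C-\max_rC_r\geq0$. Define the \emph{deficit} of a rank $r$ to be $\delta(r)=\max_{r'}\Phi(r')-\Phi(r)$. Theorem~\ref{thm:capacity} gives
\begin{equation}\label{eq:Delta}
\Delta=\max_{\br}\bigl\{I(\br;\bw)-\E\,\delta(\br)\bigr\}+O(1).
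\end{equation}
So $\Delta$ is large only if there are many ranks of small deficit that the receiver can tell apart.

\subsection{Comparing two ranks}

The function $G(r,t)$ is close to being concave in $r$, except near $r=m-t$. We measure this failure of concavity by
\[
\kappa(r)=\E\bigl(\min\{r,n-\bt\}\,2^{-(m-r-\bt)_+}\bigr).
\]

\begin{lemma}\label{lem:compare}
For all ranks $r$ and $r'$,
\[
\E|\bw_{r'}-\bw_r|\leq\delta(r)+\delta(r')+\kappa(r)+\kappa(r')+4.
\]
\end{lemma}
\begin{proof}
We may assume that $r<r'$. Put $s=r'-1$. Fix $t$ for the moment, and write $\alpha(j)=\sigma_n(j,t)-t$, $\beta(j)=m-\sigma_m(j,t)$ and $u_z(j)=u_z(j,t)$. Then
\[
D(j,t):=G(j+1,t)-G(j,t)=u_n(j)\beta(j+1)-\alpha(j)u_m(j).
\]
By Lemma~\ref{lem:increment}, $u_n$ and $\beta$ are non-negative and non-increasing, and $u_m\leq 1$. So
\[
D(r,t)-D(s,t)\geq\alpha(s)-\alpha(r)-\alpha(s)\bigl(1-u_m(s)\bigr).
\]
By Lemma~\ref{lem:defect},
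\begin{align*}
\alpha(s)-\alpha(r)&\geq\min\{r'+t,n\}-\min\{r+t,n\}-2\\
&\geq\min\{r'+t,\ell\}-\min\{r+t,\ell\}-2,
\end{align*}
and by Lemma~\ref{lem:increment}, $\alpha(s)(1-u_m(s))\leq\min\{r',n-t\}\,2^{-(m-r'-t)_+}$. Put $\overline D(j)=\overline G(j+1)-\overline G(j)$. Averaging over $t$, we obtain
\begin{equation}\label{eq:slopes}
\overline D(r)-\overline D(s)\geq\E|\bw_{r'}-\bw_r|-2-\kappa(r').
\end{equation}

For any $z$ we have $H(\min\{j+\bt,z\})=H(\min\{\bt,z-j\})$. Increasing $j$ by $1$ merges at most two values of the last variable, and so reduces its entropy by between $0$ and $1$. Hence $\overline D(j)\log q$ differs from $\Phi(j+1)-\Phi(j)$ by at most $1$. Now $\Phi(r+1)-\Phi(r)\leq\delta(r)$ and $\Phi(s)-\Phi(r')\leq\delta(r')$. As $\log q\geq1$, it follows that $\overline D(r)\leq\delta(r)+1$ and $-\overline D(s)\leq\delta(r')+1$. We substitute these bounds into~\eqref{eq:slopes} to finish the proof.
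\end{proof}

\subsection{The largest possible loss}

\begin{theorem}\label{thm:loss}
For all $q$, $n$ and $m$,
\[
\sup_{\cR}\Delta=\log N-\log\log N+O(1).
\]
\end{theorem}
\begin{proof}[Proof of the upper bound]
Let $r_0$ minimise $\delta+\kappa$. By Lemma~\ref{lem:compare},
\[
\E|\bw_r-\bw_{r_0}|\leq2\delta(r)+2\kappa(r)+4\quad\text{for all }r.
\]
Since $x2^{-x}\leq1$ and $(m-r-\bt)_+\geq\ell-\bw_r$, inequality~\eqref{eq:N} gives $\kappa(r)\leq N\,\E\,2^{\bw_r-\ell}+1$. Take any $\br$, and put $\bar\delta=\E\,\delta(\br)$ and $\theta=\E\,2^{\bw-\ell}$. Then
\begin{equation}\label{eq:spread}
\E|\bw-\bw_{r_0}|\leq2\bar\delta+2N\theta+6.
\end{equation}

Let $\bs j$ be a random bit which, given $\br$ and $\bt$, equals $1$ with probability $2^{\bw-\ell}$. So $\Pr(\bs j=1)=\theta$. Because $\br$ and $\bt$ are independent and $\bw_{r_0}$ is a function of $\bt$,
\[
I(\br;\bw)\leq H(\bw\mid\bt)\leq1+\theta H(\ell-\bw\mid\bs j=1)+(1-\theta)H(\bw-\bw_{r_0}\mid\bs j=0).
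\]
We apply Lemma~\ref{lem:entropy}(b) to both entropies on the right. The first contributes $O(1)$, as $\E((\ell-\bw)2^{\bw-\ell})\leq1$. For the second we use~\eqref{eq:spread}. The result is
\[
I(\br;\bw)\leq(1-\theta)\log(1+N\theta)+\log(1+\bar\delta)+O(1).
\]
As $\log(1+\bar\delta)-\bar\delta\leq1$, by~\eqref{eq:Delta} it suffices to bound $(1-\theta)\log(1+N\theta)$. Put $y=\theta\log N$. If $y\leq1$, this quantity is at most $\log(1+N/\log N)$. If $y>1$ then $N\theta>1$, and it is at most
\[
1+(1-\theta)\log(N\theta)=1+\log N-\log\log N+(\log y-y)+\theta\log(1/\theta).
\]
In both cases it is at most $\log N-\log\log N+2$.
\end{proof}

For the lower bound we construct a channel that usually makes no errors, but occasionally makes very many. The rare errors are chosen so that about $N/\log N$ ranks are equally good.

\begin{proof}[Proof of the lower bound]
As $\Delta\geq0$, we may assume that $N\geq2^{24}$. So $N=\min\{m,2n-m\}$. Put
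\[
d=m-n,\qquad r_1=\lfloor m/2\rfloor\leq\ell,\qquad L=\lfloor N/\log N\rfloor\leq N/24,
\]
and let $J=\{r_1-L+1,\ldots,r_1\}$. Both $r_1$ and $r_1-d$ are at least $(N-1)/2$. So $\min\{j-1,j-d\}\geq N/4$ for all $j\in J$, and in particular $0<m-j\leq\ell$. For $j\in J$ define
\[
\varphi_j(r)=g(r,m-j)=\min\{r,j-d\}\,(j-r)_+.
\]
This function vanishes for $r\geq j$, is concave on $[0,j]$, and satisfies $\varphi_j(j-1)\geq N/4$. Let
\[
F(r)=r(m-r)+\sum_{j\in J}\omega_j\varphi_j(r),
\]
where the weights $\omega_j$ are chosen in decreasing order of $j$ so that $F(j-1)=F(j)$. This is possible because the equation $F(j-1)=F(j)$ does not involve $\omega_i$ for $i<j$.

We claim that $0<\omega_j\leq16/N$ for all $j\in J$. For $j=r_1$ this holds because $\omega_j\varphi_j(j-1)=m-2r_1+1\in\{1,2\}$. Let $j<r_1$, and assume the claim for larger indices. Write $\nabla^2f(j)=f(j+1)-2f(j)+f(j-1)$. Since $\nabla^2F(j)=0$,
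\[
\omega_j\varphi_j(j-1)=2-\sum_{i\in J,\ i>j}\omega_i\nabla^2\varphi_i(j).
\]
For $i>j$, the value of $-\nabla^2\varphi_i(j)$ is $2$ if $i-j>d$, is $0$ if $i-j<d$, and is $d+1\leq L$ if $i-j=d$. So the right hand side lies between $2$ and $2+3L\cdot16/N\leq4$, and the claim follows.

By construction $F$ is constant on $J'=\{r_1-L,\ldots,r_1\}$. This constant is the maximum of $F$. Indeed, $F(r)=r(m-r)\leq F(r_1)$ for $r\geq r_1$, while $F$ is concave on $[0,r_1-L+1]$ and takes equal values at the last two integers of this interval.

Let $Z=1+\sum_j\omega_j$. Define $\cR(0)=1/Z$ and $\cR(m-j)=\omega_j/Z$ for $j\in J$. Then $\E\,g(r,\bt)=F(r)/Z$. Also $\Pr(\bt\neq0)\leq16/\log N$, and so $H(\bt)\leq17$. We have $G(r,0)=g(r,0)$. By~\eqref{eq:Gg} and~\eqref{eq:N}, every rank $r$ satisfies
\[
\overline G(r)-\frac{F(r)}Z\leq\frac{32}N\sum_{j\in J}(N+|j-r|)\,q^{-|j-r|-1}=O(1/q),
\]
and every $r\in J'$ satisfies
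\[
\frac{F(r)}Z-\overline G(r)\leq\frac{32L}N\sum_{j\in J}q^{-|j-r-d|-1}=O(1/q).
\]
With~\eqref{eq:PhiG}, this shows that $\delta(r)=O(1)$ for all $r\in J'$.

Finally, let $\br$ be uniform on $J'$. We have $\bw=\br$ whenever $\bt=0$, so Fano's inequality gives
\[
H(\br\mid\bw)\leq1+\frac{16}{\log N}\log(L+1)\leq17.
\]
Hence $I(\br;\bw)\geq\log N-\log\log N-17$, and~\eqref{eq:Delta} completes the proof.
\end{proof}

We remark that, by~\eqref{eq:decomp}, any input that comes within a bounded distance of the capacity of this channel must use at least a constant multiple of $N/\log N$ different ranks.

\subsection{Log-concave error ranks}

Recall that $\cR$ is \emph{log-concave} if its support is an interval and $\cR(t)^2\geq\cR(t-1)\cR(t+1)$ for all $t$. Constant, uniform and binomial distributions have this property.

\begin{theorem}\label{thm:logconcave}
Let $M=\max_t\cR(t)$. For every Gamma channel,
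\[
\Delta\leq\log\bigl(1+M\sqrt{\Var(\bt)}\bigr)+O(1).
\]
If $\cR$ is log-concave then $\Delta=O(1)$.
\end{theorem}
\begin{proof}
Put $\bar t=\E\,\bt$, $s=1+\sqrt{\Var(\bt)}$, $\mu=m-\bar t$ and $\rho=\ell-\bar t$. We first find an integer $w_0$ such that
\begin{equation}\label{eq:centre}
\E|\bw_r-w_0|=O(s+\delta(r))\quad\text{for all }r.
\end{equation}
Let $K$ be a large absolute constant. As $\bt\leq\bw_r\leq\ell$, we can take $w_0=\ell$ if $\rho\leq Ks$. So assume that $\mu\geq\rho>Ks$.

The formula for $g(r,t)$ makes sense for real $t$. Let $y=|t-\bar t|$. When $\bar t$ is replaced by $t$, each of the two factors of $g$ changes by at most $y$, and the second factor changes only if $r\leq\mu+y$. So $|g(r,t)-g(r,\bar t)|\leq2\mu y+y^2$. With~\eqref{eq:Ggcrude}, this gives
\[
\overline G(r)=g(r,\bar t)+O(\mu s).
\]
Let $A=\min\{\mu/2,n-\bar t\}\geq\rho/2$. Then $g(\lfloor A\rfloor,\bar t)\geq(A-1)\mu/2$, whereas $g(r,\bar t)\leq3A\mu/8$ for $r>3\mu/4$. Lemma~\ref{lem:entropy}(b) shows that $H(\bt)=O(s)$. So, by~\eqref{eq:PhiG}, every rank $r>3\mu/4$ satisfies
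\[
\delta(r)\geq\bigl(\mu\rho/16-O(\mu s)\bigr)\log q-O(s)\geq\rho,
\]
provided that $K$ is large enough. In particular, a rank $r^*$ with $\delta(r^*)=0$ is at most $3\mu/4$.

If $r>3\mu/4$ then $\E|\bw_r-\bw_{r^*}|\leq\rho\leq\delta(r)$. If $r\leq3\mu/4$ then Markov's inequality gives
\[
\kappa(r)\leq\mu\bigl(2^{-\mu/8}+\Pr(\bt-\bar t>\mu/8)\bigr)=O(s),
\]
and so $\E|\bw_r-\bw_{r^*}|\leq\delta(r)+O(s)$ by Lemma~\ref{lem:compare}. For $w_0=\min\{r^*+\lfloor\bar t\rfloor,\ell\}$ we have $\E|\bw_{r^*}-w_0|\leq s$, and~\eqref{eq:centre} follows.

Now take any $\br$, and put $\bar\delta=\E\,\delta(\br)$ and $p=\Pr(\bw<\ell)$. By~\eqref{eq:centre} and Lemma~\ref{lem:entropy}(b),
\[
H(\bw)\leq1+pH(\bw-w_0\mid\bw<\ell)\leq p\log s+\log(1+\bar\delta)+O(1).
\]
Given $\br$, each value of $\bw$ other than $\ell$ has probability at most $M$. So $H(\bw\mid\br)\geq p\log(1/M)$, and therefore
$I(\br;\bw)-\bar\delta\leq p\log(sM)+O(1)$.
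Since $sM\leq1+M\sqrt{\Var(\bt)}$, the first assertion follows from~\eqref{eq:Delta}.

For the second, we recall the standard argument that $M^2\Var(\bt)=O(1)$ when $\cR$ is log-concave. Let $t_0$ be a mode, and put $k=\lceil2/M\rceil$. By unimodality, $\cR(t_0\pm k)\leq1/(k+1)\leq M/2$. By log-concavity, $\cR(t_0+j)\leq2M\,2^{-|j|/k}$ for all $j$. So $\Var(\bt)\leq\sum_j j^2\cR(t_0+j)=O(Mk^3)=O(M^{-2})$.
\end{proof}

\begin{corollary}\label{cor:single}
Suppose that $m\geq2n$, or that $\cR$ is log-concave, or that $\Var(\bt)=O(1)$. Then
\[
C=\max_{0\leq r\leq\ell}\Phi(r)+O(1),
\]
and the uniform distribution on the matrices of a maximising rank is within $O(1)$ of capacity.
\end{corollary}
\begin{proof}
When $m\geq2n$ we have $N=4$. Now combine Theorems~\ref{thm:capacity}, \ref{thm:loss} and~\ref{thm:logconcave}.
\end{proof}

The last of these three cases includes the model in which $\bt$ is the dimension of the span of $t\leq\ell$ independent uniform vectors of $\bF_q^m$. For then $q^{t-\bt}$ counts the linear relations between the vectors, and so has mean at most $2$.

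\section{The capacity of the AMMC}\label{sec:AMMC}

In this section the error rank is a constant $t$, so $\Phi(r)=G(r,t)\log q$.

\begin{theorem}\label{thm:AMMC}
For all $q$, $n$, $m$ and $t$, the capacity of the AMMC satisfies
\[
C=\log\Bigl(\sum_{0\leq r<\ell-t}q^{G(r,t)}+\max_{\ell-t\leq r\leq\ell}q^{G(r,t)}\Bigr)+O\Bigl(\frac{\log q}q\Bigr).
\]
Moreover, $C=\max_rG(r,t)\log q+O(1)$.
\end{theorem}
\begin{proof}
Here $\bw$ is a function of $\br$, so $I(\br;\bw)=H(\bw)$. For each value $w$ it is best to use only a rank $r$ that maximises $\Phi(r)$ subject to $\min\{r+t,\ell\}=w$; call this maximum $f(w)$. The largest value of $\E f(\bw)+H(\bw)$ is $\log\sum_w2^{f(w)}$, so the first formula follows from Theorem~\ref{thm:capacity}. The second is a case of Corollary~\ref{cor:single}.
\end{proof}

We now fix $q$ and let the matrices grow. For an integer $j$, define
\[
P_j(i)=\frac{q^{-i(i-j)}\gamma_\infty}{\gamma_i\gamma_{i-j}}\quad\text{for }i\geq j_+,\qquad\eta_j=\sum_iiP_j(i).
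\]
This is the classical limiting distribution of the nullity of a random $k\times(k+j)$ matrix as $k\to\infty$. Note that $\eta_j>j_+$. Put
\[
c_j=(n-t+j-\eta_j)(m-n-j)\log q+\sum_iP_j(i)\log\gamma_i.
\]

\begin{theorem}\label{thm:linear}
Fix $q$, and let $m\to\infty$ with $n/m\to\lambda$ and $t/m\to\tau$, where $0<\tau<\min\{\lambda,1\}$.
\begin{itemize}
\item[(a)] If $1+\tau<2\lambda$, then
\[
C=\frac{(m-t)^2}4\log q+\log\sum_{i\in\mathbb Z}q^{-(i-(m-t)/2)^2}+o(1).
\]
\item[(b)] If $1+\tau>2\lambda$, then the numbers
$\Lambda_j=j(\lambda-\tau)+(\eta_j-j)(1-\lambda)$
have a positive minimum $\Lambda$, attained on a finite set $J$ of integers. We have
\[
C=\max_{j\in J}c_j+O(1)=\bigl((m-n)(n-t)-\Lambda m+o(m)\bigr)\log q,
\]
and the term $O(1)$ is $o(1)$ when $|J|=1$.
\end{itemize}
Here the implied constants may depend on $q$, $\lambda$ and $\tau$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:capacity} and~\eqref{eq:Ggcrude}, every rank satisfies
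\begin{equation}\label{eq:crude}
C_r=g(r,t)\log q+O(m).
\end{equation}

We need a finer estimate for the ranks $r$ such that $r$ and $m-r-t$ are both $\Omega(m)$ and $(r+t-n)_+$ is bounded. We use the notation of the proof of Lemma~\ref{lem:sum}. By Lemma~\ref{lem:defect}, $\E\,\bs a=O(1)$, and $\bs b=0$ except with exponentially small probability. When $\bs b=0$, equation~\eqref{eq:hk} gives $r-\bh=\bs a$, $\bv-\bh=t$ and $\bk=m-r-t$. So $H(\bh\mid\bv)=o(1)$. Also, with probability $1-o(1)$, all the subscripts in the expression~\eqref{eq:pi} for $\pi_m(r,\bv,\bh)$ are $\Omega(m)$, apart from $r-\bh=\bs a$. The logarithms of the factors $\gamma_k$ are bounded, and $\E(\bh\bk)=G(r,t)+o(1)$ by~\eqref{eq:Ehk}. So~\eqref{eq:exact} yields, uniformly in such $r$,
\begin{equation}\label{eq:fine}
C_r=G(r,t)\log q+\E\log\gamma_{\bs a}+o(1).
\end{equation}

(a) Call $r$ \emph{central} if $|r-(m-t)/2|\leq m^{2/3}$. For central $r$ we have $n-r-t=\Omega(m)$, so $\bs a=0$ except with exponentially small probability. Hence~\eqref{eq:Gg} and~\eqref{eq:fine} give $C_r=r(m-t-r)\log q+o(1)$. For all other ranks,~\eqref{eq:crude} gives
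\[
C_r\leq\bigl((m-t)^2/4-m^{4/3}+O(m)\bigr)\log q.
\]
The required upper bound now follows from~\eqref{eq:sandwich}. For the lower bound, let $\br$ take each central value $r$ with probability proportional to $2^{C_r}$. Then $\bv=\br+t$ except with exponentially small probability. So $I(\br;\bv)=H(\br)-o(1)$, and we apply~\eqref{eq:decomp}.

(b) The hypotheses imply that $\lambda<1$. As $\eta_j>j_+$, we have $\Lambda_j>j(\lambda-\tau)$ for $j\geq0$ and $\Lambda_j>|j|(1+\tau-2\lambda)$ for $j<0$. So $\Lambda$ exists and is positive, and $J$ is finite.

Write $r=n-t+j$. Then
\[
g(r,t)=\begin{cases}(n-t)(m-n-j)_+&\text{if }j\geq0,\\
(n-t)(m-n)-|j|(m+t-2n)-j^2&\text{if }j<0.\end{cases}
\]
By~\eqref{eq:crude}, there is therefore a constant $j_0$ such that $C_r\leq C_{n-t}-m$ whenever $|j|>j_0$. We may assume that $J\subseteq[-j_0,j_0]$.

Suppose that $|j|\leq j_0$. By~\eqref{eq:pi}, the ratio $\Pr(\bs a=i)/P_j(i)$ is exponentially close to $1$ for $j_+\leq i\leq\sqrt m$, and both distributions have exponentially small tails beyond this range. So $\E\,\bs a-\eta_j$ is exponentially small, as is $\E\,\bs b$. Since $G(r,t)=(r-\E\,\bs a)(m-r-t+\E\,\bs b)$, equation~\eqref{eq:fine} gives $C_r=c_j+o(1)$. Now
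\[
c_j=\bigl((m-n)(n-t)-\Lambda_jm+o(m)\bigr)\log q.
\]
So all ranks with $j\notin J$ contribute negligibly to the sum in~\eqref{eq:sandwich}, and we obtain
\[
\max_{j\in J}c_j-o(1)\leq C\leq\max_{j\in J}c_j+\log|J|+o(1).\qedhere
\]
\end{proof}

The example in the introduction has $q=2$, $\lambda=1/2$ and $\tau=1/4$. Here $\Lambda_0\approx0.425$ and $\Lambda_{\pm1}\approx0.480$, while $\Lambda_j>1/2$ for $|j|\geq2$. So $J=\{0\}$ and $C=c_0+o(1)$.

\section{Conclusion}\label{sec:conclusion}

We have found the capacity of every Gamma channel to within an absolute constant, and the error tends to zero uniformly as the field grows. This answers the question about asymptotic bounds in~\cite{BC19}. For long packets, and for log-concave error distributions, the UGR input of~\cite{BC19} can be replaced by an input of one explicitly given rank at a bounded cost. For arbitrary error distributions this is false, and we have determined the worst loss to within a constant.

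\begin{problem}
Are there efficient explicit codes whose rates are within $O(1)$ of the capacity of a Gamma channel?
\end{problem}
Our results concern mutual information, and they do not supply such codes. Under the hypotheses of Corollary~\ref{cor:single}, it is enough to look for codes that use inputs of a single rank.

\begin{problem}
What takes the place of~\eqref{eq:main} when the transfer matrix $\bs A$ is UGR but may be singular?
\end{problem}
Such a channel has both errors and erasures, and so generalises the channels of~\cite{NSU} as well as the Gamma channels.

\end{document}
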